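\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{The stochastic heat equation on the line with\\ arbitrary locally Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
\frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W
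\]
on the real line, with space-time white noise and bounded initial data. We prove that it has a unique global solution whenever $b$ and $\sigma$ are locally Lipschitz and of linear growth. Nothing is assumed about the size of the local Lipschitz constants, and $\sigma$ may vanish. The result also holds when $b(u)=O(|u|\log|u|)$ and $\sigma(u)=O(|u|(\log|u|)^A)$ with $A<1/4$, and it has a counterpart for coefficients that are locally Lipschitz only on $(0,\infty)$.
\end{abstract}

\section{Introduction}

This paper concerns the stochastic heat equation (SHE)
\begin{equation}\label{E:SHE}
\frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in\R,
\end{equation}
where $\dot W$ is space-time white noise and the initial condition $u_0$ is bounded and measurable. With $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, its mild form is
\begin{equation}\label{E:mild}
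\begin{aligned}
u(t,x)=G_t*u_0(x)&+\int_0^t\!\int_\R G_{t-s}(x-y)b(u(s,y))\ud y\ud s\\
&+\int_0^t\!\int_\R G_{t-s}(x-y)\sigma(u(s,y))\,W(\ud s,\ud y).
\end{aligned}
\end{equation}

An It\^o equation with locally Lipschitz coefficients of linear growth has a unique global solution. One truncates the coefficients, stops the solution when it reaches the truncation level, and lets the level grow. The same proof works for SHE on a bounded interval. It fails on $\R$, because a solution that does not decay at infinity is typically unbounded in $x$ at every positive time, so that all the stopping times are zero. Whether the theorem itself remains true on $\R$ is the question we answer.

The globally Lipschitz case and the existence of weak solutions are classical \cite{Wal,Shi}. Mytnik and Perkins \cite{MP} proved pathwise uniqueness when $\sigma$ is H\"older continuous of order greater than $3/4$, with constants that grow polynomially, and $b$ is globally Lipschitz. The closest work to ours is that of Foondun, Khoshnevisan and Nualart \cite{FKN}, who address exactly the question above. They balance tail estimates for the truncated solutions against the Lipschitz constants on $[-M,M]$. For this, the constants must grow no faster than certain powers of $\log M$, or of $M$ when $\sigma$ is bounded. To our knowledge the general case has remained open.

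Work on superlinear coefficients meets the same obstacle. On an interval, Dalang, Khoshnevisan and Zhang \cite{DKZ} allow $b(z)=O(|z|\log|z|)$ and $\sigma(z)=o(|z|(\log|z|)^{1/4})$. The whole-space results \cite{CH,CFHS} use integrable initial data, for which the solution is bounded and stopping is possible again. Results for non-decaying data \cite{Sal,SZ} take additive or bounded noise coefficients and restrict the modulus of continuity of $b$. Some bound on the growth of $b$ is necessary, since the solution can explode instantly \cite{JO}.

Lipschitz constants may also degenerate at zero. Han, Kim and Yi \cite{HKY} treat this on the line when $b=0$ and $\sigma(z)/z$ is monotone near zero. Chen, Huang and Tao \cite{CHT} allow a drift and need no monotonicity, but work on the torus, where the minimum of the solution can be stopped.

\bigskip

We treat both situations at once. Let $I=\R$ or $I=(0,\infty)$. We assume that $b,\sigma:I\to\R$ are locally Lipschitz and that, for some $A\in[0,1/4)$,
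\begin{equation}\label{E:Growth}
b(z)=O\big(|z|\,\big|\log|z|\big|\big),\qquad
\sigma(z)=O\big(|z|\,\big|\log|z|\big|^A\big)
\quad\text{as $z$ tends to an end of $I$.}
\end{equation}
Theorem~\ref{T:Main} shows that \eqref{E:SHE} then has a unique global $I$-valued solution whenever $u_0$ takes values in a compact subset of $I$. Theorem~\ref{T:Linear} deduces the answer to the question above: \emph{for all locally Lipschitz $b,\sigma$ of linear growth and all bounded $u_0$, equation \eqref{E:mild} has exactly one solution with bounded second moments.} For example, one may take $b(z)=\cos(e^z)$ and $\sigma(z)=z(2+\sin(e^z))$.

Our starting point is the idea of \cite{CHT}, which has its roots in Mueller's proof of strict positivity \cite{Mue}. To reach zero, a solution must cross all the levels $e^{-n}$. After rescaling, each crossing is a problem of unit size and is seldom fast, and counting the crossings shows that they cannot all occur in finite time. We apply this to the \emph{difference} of two solutions. We also make it pathwise, so that it can be used in random regions of space-time.

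The difficulty is that a tiny difference, arriving from far away, may be amplified without limit in the high peaks of the solution, where the Lipschitz constants are out of control. We deal with this in two steps.
\begin{enumerate}[(1)]
\item We add an exponentially small drift, positive or negative, to a periodic version of \eqref{E:SHE}. A violation of the expected ordering then needs a definite time to cross each unit block in which the solutions are of moderate size. There are too many such blocks. Hence every solution is trapped between the two periodic solutions on a large interval.
\item We show that the two periodic solutions are close. Either $\sigma$ vanishes at all large values, and there are no high peaks, or every high peak is surrounded by a layer in which $\sigma\neq0$. A small drift in these layers absorbs the difference completely before it enters a peak. By Girsanov's theorem, this drift hardly changes the law.
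\end{enumerate}
Combining comparison with Girsanov's theorem to prove uniqueness goes back to Gy\"ongy and Pardoux \cite{GP}; see also \cite{BGP}. Small absolutely continuous controls are the basis of the generalized couplings of \cite{KS}. The quadratic barrier that we use for absorption comes from free boundary problems \cite{Caf,EK}.

Section~\ref{S:Prelim} develops the pathwise estimates, and Section~\ref{S:Main} states and proves the main theorem. Section~\ref{S:Ext} treats mild solutions and the convergence of truncations. Two standard facts are recalled in the Appendix.

\paragraph{Notation}
We fix an arbitrary $T>0$ and write $\cL=\partial_t-\frac12\partial_x^2$. For points $p=(t,x)$ and $p'=(s,y)$, put
\[
d(p,p')=|t-s|^{1/2}\vee|x-y|,\qquad Q_r(p)=[(t-r^2)^+,t]\times[x-r,x+r].
\]
Let $J_j=(j-3,j+3)$ for $j\in\Z$. Set $\ell(z)=\log(1+|z|)$ if $I=\R$, and $\ell(z)=|\log z|$ if $I=(0,\infty)$. The compact intervals $I_K=\{z\in I:\ell(z)\le K\}$ exhaust $I$. We fix Lipschitz functions $\chi_K:\R\to[0,1]$ that equal $1$ on $I_K$ and vanish outside $I_{K+1}$. The initial condition takes values in a compact interval $I_*\subset I$. The constant $C$ may change from line to line.

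\section{Preliminary estimates}\label{S:Prelim}

Let $W$ be a space-time white noise with respect to a filtration that satisfies the usual conditions. For an integer $N\ge2$ we always write $R=N^4$. Let $W^N$ and $u_0^N$ be the $4R$-periodic extensions of the restrictions of $W$ and $u_0$ to $[-2R,2R)$. Note that $W^N$ is a white noise on each $J_j$. Everything in this section applies to $W^N$ as well as to $W$, with the same constants.

\begin{definition}\label{D:Sol}
A \emph{field} on an open interval $D$, with \emph{coefficients} $(B,S)$, is an adapted process $X$, continuous on $(0,\infty)\times D$, such that $B$ and $S$ are predictable and locally bounded and
\[
\iint X\big(-\partial_t\varphi-\tfrac12\partial_x^2\varphi\big)\ud x\ud t=\iint B\varphi\ud x\ud t+\iint S\varphi\,W(\ud t,\ud x)\quad\text{a.s.}
\]
for each $\varphi\in C_c^\infty((0,\infty)\times D)$. A \emph{solution} of \eqref{E:SHE} is an $I$-valued field $u$ on $\R$ with coefficients $(b(u),\sigma(u))$ such that, almost surely,
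\begin{enumerate}[(1)]
\item $u-G_t*u_0$ extends continuously by zero to $t=0$;
\item $\sup_{0<t\le t_0}\log(1+|u(t,x)|)=o(|x|)$ as $|x|\to\infty$, for every $t_0>0$.
\end{enumerate}
\end{definition}

Condition (2) is the usual tempered growth condition of \cite{Shi,MP}. By \eqref{E:Growth}, there is $C_0\ge1$ such that for all real $n\ge1$ and $z\in I$,
\begin{equation}\label{E:Levels}
|z|\le e^{\pm n}\quad\Longrightarrow\quad |b(z)|\le C_0\,n\,e^{\pm n},\qquad|\sigma(z)|\le C_0\,n^Ae^{\pm n}.
\end{equation}
The minus sign is asserted only when $I=(0,\infty)$. We set
\[
\kappa=\tfrac13\big(\tfrac14-A\big)\le\tfrac1{12},\qquad\beta=\tfrac12-\kappa>\tfrac13.
\]

The first lemma controls the noise at all levels by one random variable.

\begin{lemma}\label{L:Noise}
Let $X$ be a field on $D\supset J_j$. There is a random variable $\Gamma_j\ge1$, with $\E\Gamma_j^q\le C(q,T,A)$ for all $q\ge1$, such that the following holds almost surely. For every $h>0$ there is a continuous function $Z$ on $[0,T]\times\overline{J_j}$, vanishing at $t=0$, such that
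\[
|Z(p)-Z(p')|\le\Gamma_j\,h\,(1+|\log h|)^\kappa\,d(p,p')^\beta,
\]
and $\cL(X-Z)=B$, in the sense of distributions, in every open subset of $(0,T)\times J_j$ on which $|S|\le h$.
\end{lemma}

\begin{proof}
For $n\in\Z$ let
\[
Z_n(t,x)=\int_0^t\!\int_{J_j}G_{t-s}(x-y)\,S(s,y)\one_{\{|S(s,y)|\le e^n\}}\,W(\ud s,\ud y).
\]
By Lemma~\ref{L:Conv}, the $\beta$-H\"older seminorms of $e^{-n}Z_n$ on $[0,T]\times\overline{J_j}$ have moments of every order, bounded uniformly in $n$, $j$ and $X$. Since $\sum_n(1+|n|)^{-\kappa q}<\infty$ for large $q$, the supremum over $n$ of these seminorms divided by $(1+|n|)^\kappa$ also has all moments. Let $\Gamma_j$ be one plus a suitable constant multiple of this supremum, and take $Z=Z_{\lceil\log h\rceil}$.

For a test function $\varphi$ supported in $(0,T)\times J_j$, the distribution $\cL(X-Z_n)-B$ applied to $\varphi$ equals $\iint S\one_{\{|S|>e^n\}}\varphi\ud W$. This integral vanishes a.s.\ on the event that its integrand vanishes identically. Apply this to all $n$, all rational rectangles, and a countable $C^2$-dense family of test functions supported in each rectangle. A partition of unity gives the last assertion.
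\end{proof}

We write $\Gamma(x)=\Gamma_{\lfloor x\rfloor}$. The fields $X$ and $-X$ have the same $\Gamma_j$, and $\Gamma_j$ is periodic in $j$ if $S$ and the noise are periodic. By Markov's inequality, for any field and any collection of at most $4R$ indices,
\begin{equation}\label{E:Gamma}
\P\big(\max\nolimits_j\Gamma_j>N^{1/24}\big)\le C/N.
\end{equation}
The next four statements are deterministic consequences of Lemma~\ref{L:Noise}. They hold outside a single null set, so their parameters may be random.

\begin{lemma}\label{L:Holder}
Let $Y$ be a field on $D\supset J_j$ that extends continuously by zero to $t=0$. If $h\ge1$ and $|Y|,|B|,|S|\le h$ on $(0,T]\times J_j$, then
\[
|Y(p)-Y(p')|\le C\,\Gamma_jh^2\,d(p,p')^{1/3}\quad\text{on }[0,T]\times[j-2,j+2].
\]
\end{lemma}

\begin{proof}
Write $Y=Z+V+H$, where $Z$ comes from Lemma~\ref{L:Noise} and $V$ is the space-time convolution of $B\one_{J_j}$ with $G$. Both $Z$ and $V$ satisfy the bound. The function $H$ solves the heat equation in $(0,T)\times J_j$, vanishes continuously at $t=0$, and is bounded by $C\Gamma_jh^2$. Its extension by zero to negative times still solves the heat equation, so interior derivative estimates apply to it.
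\end{proof}

A \emph{piece} of a field $X$ is a continuous function $\xi\ge0$ on $[0,t_*]\times D$, with $t_*\le T$, such that $\xi(0,\cdot)=0$ and $\xi-X$ is constant on $\{\xi>0\}$. Neither $\xi$ nor $t_*$ needs to be adapted. The following lemma describes the passage through one level.

\begin{lemma}\label{L:One}
Let $\xi$ be a piece of a field with coefficients $(B,S)$, and let $p=(t,x)$ with $t\le t_*$ and $J_{\lfloor x\rfloor}\subset D$. Suppose that $r\in(0,1/2]$ and $h,\theta>0$ satisfy
\begin{equation}\label{E:Small}
\Gamma(x)\,h\,(1+|\log h|)^\kappa(2r)^\beta\le\theta/10.
\end{equation}
\begin{enumerate}[(a)]
\item Let $Q=[t-\tau,t]\times[x-r,x+r]$ with $0\le\tau\le t\wedge(r^2/10)$. Assume that $\xi\le\theta$ on $Q$, that $\xi\le\theta'$ on the bottom of $Q$, and that $|S|\le h$ and $B\le\theta/r^2$ on $Q\cap\{\xi>0\}$. Then $\xi(p)\le\theta'+3\theta/10$.
\item Let $Q=Q_r(p)$. Assume that $\xi\le\theta$ on $Q$, and that $|S|\le h$ and $B\le-2\theta/r^2$ on $Q\cap\{\xi>0\}$. Then $\xi(p)\le\theta/10$.
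\end{enumerate}
\end{lemma}

\begin{proof}
In cases (a) and (b), respectively, put
\[
\psi(s,y)=\theta'+\theta\,\frac{(y-x)^2+2(s-t+\tau)}{r^2},\qquad
\psi(s,y)=\theta\,\frac{(y-x)^2+t-s}{r^2}.
\]
Then $\cL\psi=\theta/r^2$ and $\cL\psi=-2\theta/r^2$, respectively. In both cases $\psi\ge0$ on $Q$, and the closed set $F=Q\cap\{\xi\le\psi\}$ contains the bottom and the sides of $Q$.

Take $Z$ from Lemma~\ref{L:Noise}. In the interior of $Q$ and outside $F$ we have $\xi>0$, hence $\cL(\xi-\psi-Z)=B-\cL\psi\le0$. Lemma~\ref{L:Max} gives $\xi(p)-\psi(p)-Z(p)\le\max_F(-Z)$. So $\xi(p)-\psi(p)$ is at most the oscillation of $Z$ on $Q$, which is at most $\theta/10$ by \eqref{E:Small}. Finally, $\psi(p)\le\theta'+\theta/5$ in case (a), and $\psi(p)=0$ in case (b).
\end{proof}

Counting level crossings now gives a comparison principle that is valid in arbitrary random regions.

\begin{proposition}\label{P:Cross}
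Let $\xi$ be a piece that is periodic in $x$, or vanishes outside a compact interval at distance more than $4$ from $\R\setminus D$. Let $L,\gamma\ge1$ and $\epsilon\ge0$. Assume that
\[
\Gamma(x)\le\gamma,\qquad|S|\le L\xi,\qquad B\le L\xi+\epsilon\qquad\text{on }\{\xi>0\}.
\]
Let $T_n$ be the first time at which $\max_x\xi=e^{-n}$. If $n\ge1$, $e^{-n}\ge\epsilon$ and $T_n\le t_*$, then
\begin{equation}\label{E:Cross}
T_n-T_{n+1}\ge c_L\,\gamma^{-6}n^{-1/2},
\end{equation}
where $c_L>0$ depends only on $L$. In particular, $\xi\equiv0$ if $\epsilon=0$.
\end{proposition}

\begin{proof}
Take $\theta=e^{-n}$, $h=L\theta$ and $r=c\,\gamma^{-3}n^{-1/4}$. Since $\kappa\le1/12$ and $\beta>1/3$, we can choose $c=c(L)$ so that $r\le1/2$, \eqref{E:Small} holds, and $(L+1)r^2\le1$. Let $p$ be a point at time $T_n$ with $\xi(p)=\theta$. If $T_n-T_{n+1}\le r^2/10$, then Lemma~\ref{L:One}(a) with $\theta'=\theta/e$ gives $\theta\le(1/e+3/10)\theta$, which is false. This proves \eqref{E:Cross}.

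If $\epsilon=0$ and $\xi\not\equiv0$, then $T_n\le t_*$ for all large $n$. This contradicts \eqref{E:Cross}, because $\sum n^{-1/2}=\infty$.
\end{proof}

With a small negative drift, infinitely many levels can be descended within a short distance.

\begin{proposition}\label{P:Absorb}
For every $L\ge1$ the following holds for all sufficiently large $N$. Let $\xi$ be a piece, and let $p=(t,x)$ with $t\le t_*$ and $(x-5,x+5)\subset D$. Assume that $\Gamma\le N^{1/24}$ on $[x-1,x+1]$ and that
\[
|S|\le L\xi,\qquad B\le L\xi-\epsilon\qquad\text{on }Q\cap\{\xi>0\}.
\]
Then $\xi(p)=0$ in each of the following cases.
\begin{enumerate}[(1)]
\item $Q=Q_\rho(p)$ with $\rho=e^{-N/5}$, $\epsilon=e^{-N/2}$, and $\xi\le e^{-N}$ on $Q$.
\item $Q=[0,t]\times[x-1,x+1]$, $\epsilon=e^{-2N}$, $\xi\le L$ on $Q$, and $\xi=0$ on $Q$ up to time $(t-N^{-3})^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $n\ge N$ put $r_n=2e^{-n/4}$ and $\rho_n=\sum_{i\ge n}r_i$. For large $N$ we have $\rho_N\le\rho$. We show by induction that $\xi\le e^{-n}$ on $Q_{\rho_n}(p)$, which implies $\xi(p)=0$. The case $n=N$ is assumed.

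Suppose that the claim holds for $n$, and take $\theta=e^{-n}$, $h=L\theta$ and $r=r_n$. If $N$ is large, then \eqref{E:Small} holds for every $n\ge N$, and
\[
L\theta-\epsilon\le-\epsilon/2\le-\tfrac12e^{-n/2}=-2\theta/r^2 .
\]
For $p'\in Q_{\rho_{n+1}}(p)$ we have $Q_{r_n}(p')\subset Q_{\rho_n}(p)$. Lemma~\ref{L:One}(b) therefore gives $\xi(p')\le\theta/10\le e^{-n-1}$.

(2) Put $r=\sqrt{10}\,N^{-3/2}$, so that $5Nr\le1/2$ for large $N$. For $0\le i\le5N$ we claim that $\xi\le Le^{-i}$ on $[0,t]\times\{|y-x|\le1-ir\}$. The case $i=0$ is assumed. Take $\theta=Le^{-i}$ and $h=L\theta$. The left side of \eqref{E:Small} is at most $C(L)N^{1/24+1/12-1/2}\theta$, and $L\le r^{-2}$. So for large $N$, Lemma~\ref{L:One}(a) applies with bottom at time $(t-N^{-3})^+$ and $\theta'=0$. Since $3/10<1/e$, it gives the claim for $i+1$.

Hence $\xi\le e^{-4N}$ on $[0,t]\times[x-\frac12,x+\frac12]$. Now apply case (1) with $4N$ in place of $N$.
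\end{proof}

The same one-level estimate gives an a priori bound that is uniform in space.

\begin{proposition}\label{P:Apriori}
Let $X$ be a field on $\R$, and let $t_*\in(0,T]$ be a random time. Assume that on $(0,t_*]\times\R$ the field is $I$-valued, has coefficients $(b(X),\sigma(X))$, and satisfies (1) and (2) of Definition~\ref{D:Sol} with an $I_*$-valued initial condition. Then for all $q\ge1$, $K\ge1$ and $j\in\Z$,
\begin{equation}\label{E:Tail}
\P\Big(\sup_{(0,t_*]\times J_j}\ell(X)>K\Big)\le CK^{-q},
\end{equation}
where $C$ depends only on $q,T,A,C_0$ and $I_*$. If $\sigma$ vanishes near an end of $I$, then $X$ avoids a nonrandom neighbourhood of this end, which depends only on $\sigma,T,C_0$ and $I_*$.
\end{proposition}

\begin{proof}
The variable $\Gamma_*=\sup_i\Gamma_i(1+|i-j|)^{-\kappa}\ge1$ has all moments, bounded independently of $j$ and $X$. Put
\[
\mu=80C_0,\qquad\Lambda=C_1\Gamma_*^{2/\kappa},\qquad\nu(t,x)=e^{\mu t}(\Lambda+|x-j|),
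\]
where $C_1$ is a large constant. We show that on $(0,t_*]\times\R$,
\begin{equation}\label{E:Barriers}
|X|<e^{\nu},\qquad\text{and, if $I=(0,\infty)$,}\qquad X>e^{-\nu}-\epsilon\ \text{ for all }\epsilon>0.
\end{equation}
Then $\ell(X)\le1+e^{\mu T}(\Lambda+3)$ on $(0,t_*]\times J_j$, and \eqref{E:Tail} follows.

Consider one of the inequalities $X<e^\nu$, $-X<e^\nu$ and $X>e^{-\nu}-\epsilon$. The set on which it fails is bounded in $x$, by the growth condition or by positivity. It is bounded away from $t=0$ by the initial condition. If this set is nonempty, let $p=(t,x)$ be one of its earliest points, and put
\[
n=\nu(p)\ge\Lambda,\qquad r^2=\frac{40}{\mu n},\qquad\tau=t\wedge\frac{4}{\mu n},\qquad Q=[t-\tau,t]\times[x-r,x+r].
\]
For large $C_1$ we have $e^{\mu T}r\le1/2$ and $ne^{-4/n}\le n-3$. Hence $\nu\le n+1/2$ on $Q$, and $\nu\le n-2$ on the bottom of $Q$ unless the bottom is at time zero.

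For the first inequality take $\xi=(X-e^{n-1})^+$ and $\theta=e^{n+1/2}$. The second is symmetric. For the third take $\xi=(e^{1-n}-X)^+$, a piece of $-X$, and $\theta=e^{1-n}$. In this last case $\epsilon<e^{-n}$, since $X(p)>0$, and $e^{2-n}-e^{-n}>e^{1-n}$.

In each case $\xi\le\theta$ on $Q$ and $\xi=0$ on the bottom of $Q$. By \eqref{E:Levels}, on $Q\cap\{\xi>0\}$,
\[
|B|\le2C_0n\theta=\theta/r^2,\qquad|S|\le h:=2C_0n^A\theta.
\]
Since $\Gamma(x)\le\Gamma_*n^\kappa$, the left side of \eqref{E:Small} is at most
\[
C\,\Gamma_*n^{A+2\kappa-\beta/2}\,\theta=C\,\Gamma_*n^{-\kappa/2}\,\theta\le C\,C_1^{-\kappa/2}\theta\le\theta/10.
\]
Lemma~\ref{L:One}(a) gives $\xi(p)\le3\theta/10$. For the first inequality this means $X(p)\le(e^{-1}+0.3\,e^{1/2})e^n<e^n$. For the third it means $X(p)\ge0.7\,e^{1-n}>e^{-n}$. Both contradict the choice of $p$, so \eqref{E:Barriers} holds.

If $\sigma$ vanishes near the end in question, take a large nonrandom $\Lambda$ instead. Then $S=0$ on $\{\xi>0\}$, so $h$ may be taken small enough for \eqref{E:Small} to hold. The corresponding inequality in \eqref{E:Barriers} then holds for every $j$, which proves the last assertion.
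\end{proof}

\begin{proposition}\label{P:Torus}
For each $N\ge2$, equation \eqref{E:SHE} with data $(W^N,u_0^N)$ has a unique $4R$-periodic solution $u_N$. It is adapted to the filtration of $W^N$, and its law does not depend on the probability space. For fixed $\sigma$, it is nondecreasing in the drift and in the initial condition.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ be periodic solutions with the same $\sigma$, with $b_1\le b_2$, and with initial conditions in the same order. Then $\xi=(v_1-v_2)^+$ is a piece of $v_1-v_2$. On $(0,T]\times\R$ both solutions stay in a random compact subset of $I$. So Proposition~\ref{P:Cross} applies with $\epsilon=0$ and random $L$ and $\gamma$, and $v_1\le v_2$. This proves monotonicity and uniqueness.

For existence we localize as in \cite{CHT}. The coefficients $b\chi_m$ and $\sigma\chi_m$, extended by zero, are globally Lipschitz. The periodic equation with these coefficients has a strong solution whose law is determined by the data \cite{Wal}. For large $m$, these solutions are consistent up to the first time $\tau_m$ at which they reach the boundary of $I_m$. Proposition~\ref{P:Apriori} with $t_*=\tau_m\wedge T$ gives $\P(\tau_m\le T)\le CR/m$. As $T$ is arbitrary, $\tau_m\to\infty$ a.s., and the solutions patch together to give $u_N$.
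\end{proof}

\section{Main result}\label{S:Main}

\begin{theorem}\label{T:Main}
Let $I=\R$ or $I=(0,\infty)$. Let $b,\sigma:I\to\R$ be locally Lipschitz and satisfy \eqref{E:Growth} for some $A\in[0,1/4)$. Let $u_0$ be measurable, with values in a compact subset of $I$.

\noindent(1) Equation \eqref{E:SHE} has a solution $u$ adapted to the filtration of $W$, and any two solutions are indistinguishable. Moreover, $u_N\to u$ in probability, uniformly on $(0,T]\times[-m,m]$ for all $T,m>0$.

\noindent(2) Let $u^{(1)},u^{(2)}$ be the solutions for two such sets of data, with the same $\sigma$. If $b^{(1)}\le b^{(2)}$ and $u_0^{(1)}\le u_0^{(2)}$, then almost surely $u^{(1)}\le u^{(2)}$ on $(0,\infty)\times\R$.
\end{theorem}

\begin{remark}
Quantitative estimates in the proof use the Lipschitz constants only on a fixed compact subset of $I$. All other Lipschitz constants enter only through the case $\epsilon=0$ of Proposition~\ref{P:Cross}, where their size is irrelevant. The proof does use that the coefficients depend on $u$ alone, that the noise is white, and that space is one-dimensional. It does not cover unbounded initial data or, when $I=(0,\infty)$, initial data with infimum zero.
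\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Fix $K\ge1$ with $I_*\subset I_K$. Let $u^+$ and $u^-$ be the periodic solutions with data $(W^N,u_0^N)$, noise coefficient $\sigma$, and drifts
\[
b^\pm=b\pm e^{-2N}\chi_K.
\]
By Proposition~\ref{P:Torus}, $u^-\le u^+$. Throughout, $K$ is fixed first and $N$ is large depending on $K$. Then $b^\pm$ satisfy \eqref{E:Levels} with $C_0+1$ in place of $C_0$. So $u^\pm$ satisfy \eqref{E:Tail} with a constant that depends on neither $K$ nor $N$.

\bigskip
\noindent\textbf{Step 1.} Let $X$ be either a solution of \eqref{E:SHE} or $u_{N'}$ for some $N'\ge N$. We prove that for $N\ge N_0(K)$,
\begin{equation}\label{E:Sandwich}
\P\big(u^-\le X\le u^+\text{ on }(0,T]\times[-R/2,R/2]\big)\ge1-C/K-C/N,
\end{equation}
where $C$ and $N_0(K)$ do not depend on $X$, and $C$ does not depend on $K$.

We prove the lower bound by studying $\zeta=u^--X$. The upper bound follows in the same way from $\zeta=X-u^+$. On $D=(-2R,2R)$ the two noises agree, so $\zeta$ is a field with coefficients
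\[
B=b(u^-)-b(X)-e^{-2N}\chi_K(u^-),\qquad S=\sigma(u^-)-\sigma(X).
\]
The initial conditions also agree on $D$. Hence $\zeta$ extends continuously by zero to $\{0\}\times D$, and $\zeta^+$ is a piece.

Call an integer $j$ \emph{good} if both $X$ and $u^-$ take values in $I_K$ on $(0,T]\times[j-1,j+1]$. By \eqref{E:Tail}, each $j$ fails to be good with probability at most $C/K$. By Markov's inequality and \eqref{E:Gamma}, the following event has probability at least $1-C/K-C/N$:
\begin{itemize}
\item at least half of the even integers in $[R/2,R]$ are good, and the same is true in $[-R,-R/2]$;
\item the variables $\Gamma_j$ of $\zeta$ satisfy $\Gamma_j\le N^{1/24}$ for $|j|\le R+2$.
\end{itemize}
We work on this event. Let $M=\lceil TN^3\rceil$. Since $R=N^4$, for large $N$ there are good even integers
\[
-R\le j_0'<j_1'<\dots<j_M'\le-R/2,\qquad R/2\le j_M<\dots<j_1<j_0\le R.
\]
Put $t_i=(iN^{-3})\wedge T$. We claim that
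\begin{equation}\label{E:Front}
\zeta\le0\quad\text{on }[0,t_i]\times[j_i',j_i],\qquad0\le i\le M.
\end{equation}
The case $i=0$ is trivial, and the case $i=M$ is the desired bound.

Assume \eqref{E:Front} for some $i<M$, and let $j$ be $j_{i+1}$ or $j_{i+1}'$. Then $\zeta^+=0$ on $[0,t_i]\times[j-1,j+1]$. Let $L\ge1$ bound the length of $I_K$ and the Lipschitz constants of $b,\sigma$ on $I_K$. Since $j$ is good, at the points of $(0,T]\times[j-1,j+1]$ where $\zeta>0$ we have
\[
\zeta\le L,\qquad|S|\le L\zeta,\qquad B\le L\zeta-e^{-2N}.
\]
Proposition~\ref{P:Absorb}(2) gives $\zeta^+(t,j)=0$ for all $t\le t_{i+1}$.

Consequently $\xi=\zeta^+\one_{[j_{i+1}',j_{i+1}]}(x)$ is continuous up to time $t_{i+1}$, and it is a piece of $\zeta$. On $(0,T]\times[-R,R]$ both $X$ and $u^-$ stay in a random compact subset of $I$. Thus $|S|\le L'\xi$ and $B\le L'\xi$ on $\{\xi>0\}$, for some finite random $L'$. Proposition~\ref{P:Cross} gives $\xi\equiv0$. This proves \eqref{E:Front} for $i+1$, and hence \eqref{E:Sandwich}.

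\bigskip
\noindent\textbf{Step 2.} We prove that for fixed $K$ and $m$, with $\mathcal D=(0,T]\times[-m,m]$,
\begin{equation}\label{E:Merge}
\sup_{\mathcal D}(u^+-u^-)\longrightarrow0\quad\text{in probability as }N\to\infty.
\end{equation}

\noindent\textbf{Step 2-1.} We first choose the layers. Take $a_-,a_+\in I$, lying below and above $I_{K+1}$ respectively, as follows.
\begin{itemize}
\item If $\sigma$ vanishes near the corresponding end of $I$, choose $a_\pm$ so close to this end that $u^-$ never reaches it. By Proposition~\ref{P:Apriori}, one choice works for all large $N$.
\item Otherwise, choose $a_\pm$ with $\sigma(a_\pm)\ne0$, and call this value \emph{active}.
\end{itemize}
Fix $\eta>0$ so that both intervals $[a_\pm-2\eta,a_\pm+2\eta]$ lie in $I\setminus I_{K+1}$, and so that $\sigma$ has no zero in those with an active centre. Let $g:I\to[0,1]$ be Lipschitz, compactly supported in $\{\sigma\ne0\}$, and equal to $1$ on the intervals with an active centre. We define $g/\sigma$ to be zero off the support of $g$; it is a bounded function. Let $L\ge1$ bound the Lipschitz constants of $b,\sigma$ on $[a_--2\eta,a_++2\eta]$. None of these choices depends on $N$.

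Let $\tilde u$ be the periodic solution with data $(W^N,u_0^N)$ and drift $b^+-e^{-N/2}g$. The difference $\zeta=\tilde u-u^-$ is a periodic field that vanishes continuously at $t=0$. Its coefficients are
\begin{equation}\label{E:Coeff}
\begin{aligned}
B&=b(\tilde u)-b(u^-)+e^{-2N}\big(\chi_K(\tilde u)+\chi_K(u^-)\big)-e^{-N/2}g(\tilde u),\\
S&=\sigma(\tilde u)-\sigma(u^-).
\end{aligned}
\end{equation}
Let $\mathcal A_N$ be the event that $\ell(u^-)\le\sqrt N$ on $(0,T]\times\R$, and that $\Gamma_j\le N^{1/24}$ for all $j$, for both fields $\zeta$ and $u^-$. By periodicity, \eqref{E:Gamma}, and \eqref{E:Tail} with $q=10$, we have $\P(\mathcal A_N)\to1$.

Put $\rho=e^{-N/5}$. We claim that on $\mathcal A_N$, for large $N$,
\begin{equation}\label{E:Layer}
u^-(p)=a_\pm\quad\Longrightarrow\quad|u^--a_\pm|\le\eta\ \text{ on }Q_\rho(p).
\end{equation}
Indeed, Lemma~\ref{L:Holder} applies to $Y=u^--G_t*u_0^N$ with $h=e^{2\sqrt N}$. So $Y$ is locally $1/3$-H\"older for $d$, with constant at most $e^{5\sqrt N}$. Since $G_t*u_0^N$ takes values in $I_*$, the equality $u^-(t,x)=a_\pm$ forces $|Y(t,x)|\ge2\eta$, and hence $t\ge e^{-31\sqrt N}$. The first derivatives of $G_t*u_0^N$ on $Q_\rho(p)$ are then bounded by $Ce^{31\sqrt N}$. Therefore
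\[
|u^--u^-(p)|\le e^{5\sqrt N}\rho^{1/3}+Ce^{31\sqrt N}\rho\le\eta\quad\text{on }Q_\rho(p).
\]

\noindent\textbf{Step 2-2.} We show that on $\mathcal A_N$, for large $N$,
\begin{equation}\label{E:Close}
\tilde u<u^-+e^{-N}\quad\text{on }(0,T]\times\R.
\end{equation}
Suppose not, and let $t_*\le T$ be the first time at which $\max_x\zeta=e^{-N}$. We work on $[0,t_*]\times\R$, where $\zeta\le e^{-N}\le\eta$.

Let $p$ be a point with $u^-(p)=a_\pm$. This value must be active. By \eqref{E:Layer}, on $Q_\rho(p)\cap\{\zeta>0\}$ both $u^-$ and $\tilde u$ lie in $[a_\pm-2\eta,a_\pm+2\eta]$. So \eqref{E:Coeff} gives
\[
|S|\le L\zeta,\qquad B\le L\zeta-e^{-N/2}
\]
there. Proposition~\ref{P:Absorb}(1) yields $\zeta^+(p)=0$.

Thus $\zeta^+$ vanishes on the level sets $\{u^-=a_\pm\}$. It follows that
\[
\xi=\zeta^+\,\one_{\{u^-\notin[a_-,a_+]\}}
\]
is continuous, and so it is a periodic piece of $\zeta$. On $\{\xi>0\}$ both $\chi_K$ terms in \eqref{E:Coeff} vanish. Hence $|S|\le L'\xi$ and $B\le L'\xi$ there, for some finite random $L'$. By Proposition~\ref{P:Cross}, $\xi\equiv0$.

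Therefore $u^-\in[a_-,a_+]$ wherever $\zeta>0$. At these points
\[
|S|\le L\zeta,\qquad B\le L\zeta+2e^{-2N},
\]
with the nonrandom constant $L$. Apply \eqref{E:Cross} to the piece $\zeta^+$, with $\gamma=N^{1/24}$ and $N\le n\le2N-1$. Since $T_N=t_*$, we obtain
\[
T\ge T_N-T_{2N}\ge N\cdot c_LN^{-1/4}(2N)^{-1/2}.
\]
This is false for large $N$, which proves \eqref{E:Close}.

\bigskip
\noindent\textbf{Step 2-3.} We remove the extra drift. Let $H=e^{-N/2}(g/\sigma)(\tilde u)$ and
\[
\mathcal Z=\exp\Big(\int_0^T\!\!\int_{-2R}^{2R}H\ud W-\frac12\int_0^T\!\!\int_{-2R}^{2R}H^2\ud x\ud t\Big).
\]
By Girsanov's theorem, $\dot W-H$ is a white noise on $[0,T]\times[-2R,2R)$ under $\mathcal Z\ud\P$. With this noise, $\tilde u$ solves the equation with drift $b^+$. By Proposition~\ref{P:Torus}, the law of $\tilde u$ under $\mathcal Z\ud\P$ is the law of $u^+$ under $\P$, up to time $T$. Moreover,
\[
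\E(\mathcal Z-1)^2\le\exp\big(4RT\,e^{-N}\sup|g/\sigma|^2\big)-1\longrightarrow0.
\]
The functional $\Phi(v)=\iint_{\mathcal D}\arctan v$ is bounded, increasing, and Lipschitz in the supremum norm. Using $u^-\le u^+$ and \eqref{E:Close}, we get
\begin{equation}\label{E:Phi}
0\le\E\Phi(u^+)-\E\Phi(u^-)=\E\Phi(\tilde u)-\E\Phi(u^-)+o(1)\le o(1).
\end{equation}

By \eqref{E:Tail} and Lemma~\ref{L:Holder}, the pairs $(Y^+,Y^-)$, where $Y^\pm=u^\pm-G_t*u_0^N$, are tight in $C(\overline{\mathcal D})^2$. Also $G_t*u_0^N\to G_t*u_0$ uniformly on $\mathcal D$. Any limit in law $(Y^+_\infty,Y^-_\infty)$ satisfies $Y_\infty^+\ge Y_\infty^-$ and, by \eqref{E:Phi},
\[
\E\Phi(G_t*u_0+Y_\infty^+)=\E\Phi(G_t*u_0+Y_\infty^-).
\]
Since $\arctan$ is strictly increasing, $Y_\infty^+=Y_\infty^-$ almost surely. This proves \eqref{E:Merge}.

\bigskip
\noindent\textbf{Step 3.} Let $X,X'$ be any two processes of the kind considered in Step 1, and let $\delta>0$. By \eqref{E:Sandwich} and \eqref{E:Merge},
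\begin{equation}\label{E:Cauchy}
\P\Big(\sup_{\mathcal D}|X-X'|>\delta\Big)\le C/K+o(1)\quad\text{as }N\to\infty,
\end{equation}
uniformly in $X$ and $X'$. Here $K$, $T$ and $m$ are arbitrary.

Taking two solutions of \eqref{E:SHE} in \eqref{E:Cauchy} proves uniqueness. Taking two periodic solutions shows that $u_N$ converges in probability, uniformly on every $\mathcal D$, to some $u$. This limit is adapted to the filtration of $W$, is continuous for $t>0$, and satisfies condition (1) of Definition~\ref{D:Sol}.

Each $I_K$ is closed in $\R$. So Fatou's lemma, along an almost surely convergent subsequence, shows that $u$ leaves $I_K$ on $(0,T]\times J_j$ with probability at most $CK^{-q}$. Hence $u$ is $I$-valued. Taking $K=|j|^{1/2}$ and $q=4$, the Borel--Cantelli lemma gives condition (2). Finally, $b(u_N)\to b(u)$ and $\sigma(u_N)\to\sigma(u)$ locally uniformly in probability, so the weak formulation passes to the limit. Thus $u$ is a solution, which proves part (1).

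Part (2) holds for the periodic solutions by Proposition~\ref{P:Torus}, and it is preserved in the limit.
\end{proof}

\section{Two extensions}\label{S:Ext}

\subsection{Mild solutions under linear growth}

We now give the result in the formulation used in \cite{Wal,FKN}.

\begin{theorem}\label{T:Linear}
Let $b,\sigma:\R\to\R$ be locally Lipschitz with $|b(z)|+|\sigma(z)|\le C(1+|z|)$, and let $u_0$ be bounded and measurable. Up to modification, there is exactly one predictable random field $u$ that satisfies \eqref{E:mild} and
\begin{equation}\label{E:Moments}
\sup_{0<t\le T}\ \sup_{x\in\R}\E|u(t,x)|^q<\infty\quad\text{for all }T>0
\end{equation}
with $q=2$. It is the solution of Theorem~\ref{T:Main}, and it satisfies \eqref{E:Moments} for every $q\ge2$.
\end{theorem}

\begin{proof}
For a predictable $v$ satisfying \eqref{E:Moments} for all $q$, let $\hat v$ be the right side of \eqref{E:mild} with $v$ in place of $u$. By Lemma~\ref{L:Conv} and the Borel--Cantelli lemma, $\hat v$ has a version that is a field with coefficients $(b(v),\sigma(v))$ and satisfies (1) and (2) of Definition~\ref{D:Sol}.

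\emph{Existence.} The coefficients $b\chi_m$ and $\sigma\chi_m$ have linear growth uniformly in $m$. The squared $L^2$ norm of the periodic heat kernel over one period is at most $Ct^{-1/2}$ for $t\le T$, uniformly in $N$. The usual Burkholder--Gronwall estimate \cite{Kho} therefore bounds all moments of the Lipschitz approximations in Proposition~\ref{P:Torus}, uniformly in $m$ and $N$. By Fatou's lemma, the solution $u$ of Theorem~\ref{T:Main} satisfies \eqref{E:Moments} for all $q$. The difference $u-\hat u$ solves the heat equation, vanishes at $t=0$, and has subexponential growth. By Tychonoff's uniqueness theorem, $u=\hat u$.

\emph{Uniqueness.} Let $v$ satisfy \eqref{E:mild} and \eqref{E:Moments} with $q=2$. Write
\[
b(v)=\alpha_1(1+|v|),\qquad\sigma(v)=\alpha_2(1+|v|),
\]
with bounded predictable $\alpha_1,\alpha_2$. Regard $\alpha_1,\alpha_2$ as given. Then $v$ solves a mild equation with globally Lipschitz random coefficients. That equation has only one solution with bounded second moments, and Picard iteration gives a solution with bounded moments of every order. So $v$ satisfies \eqref{E:Moments} for all $q$. Then $\hat v$ is a modification of $v$ and a solution in the sense of Definition~\ref{D:Sol}. Theorem~\ref{T:Main} gives $\hat v=u$.
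\end{proof}

\subsection{Convergence of truncations}

The approximations used in \cite{FKN,CHT} modify the coefficients instead of the domain. Such approximations also converge, whatever the local Lipschitz constants are.

\begin{theorem}\label{T:Trunc}
In the setting of Theorem~\ref{T:Main}, let $b_k,\sigma_k$ be locally Lipschitz on $I$ and equal to $b,\sigma$ on $I_k$. Assume that they satisfy \eqref{E:Levels} with a constant independent of $k$. Then the corresponding solutions $v_k$ on $\R$ converge to $u$ in probability, uniformly on $(0,T]\times[-m,m]$ for all $T,m>0$.
\end{theorem}

\begin{proof}
The bound \eqref{E:Tail} holds for $v_k$ uniformly in $k$. Fix $K$ and $N$. Outside an event of probability at most $CR/k$, the field $v_k$ takes values in $I_k$ on $(0,T]\times(-2R,2R)$. Its coefficients there are then $(b(v_k),\sigma(v_k))$. The induction in Step 1 is pathwise, so \eqref{E:Sandwich} holds for $X=v_k$ with an additional error $CR/k$. Apply \eqref{E:Sandwich} to $u$ as well, and use \eqref{E:Merge}. The result follows on letting $k$, then $N$, and then $K$ tend to infinity.
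\end{proof}

\appendix
\section{Appendix}

The first fact follows from Burkholder's inequality, Kolmogorov's continuity theorem and the stochastic Fubini theorem; see \cite{Wal,Kho}.

\begin{lemma}\label{L:Conv}
Let $B,S$ be predictable, with $\|B(t,x)\|_{L^q(\Omega)}+\|S(t,x)\|_{L^q(\Omega)}\le c_q$ for all $q\ge2$, $t\le T$ and $x\in\R$. Then
\[
\int_0^t\!\int_\R G_{t-s}(x-y)\big[B(s,y)\ud y\ud s+S(s,y)\,W(\ud s,\ud y)\big]
\]
has a continuous version that vanishes at $t=0$ and satisfies the identity in Definition~\ref{D:Sol} up to time $T$. For $\beta<1/2$ and all large $q$, its $\beta$-H\"older seminorm for $d$ on $[0,T]\times\overline{J_j}$ has $L^q(\Omega)$ norm at most $C(q,\beta,T)\,c_q$, for every $j$.
\end{lemma}

The second is the weak maximum principle, in the form that we need.

\begin{lemma}\label{L:Max}
Let $w$ be continuous on a compact rectangle $Q$, and let $F\subset Q$ be a closed set containing the bottom and the sides of $Q$. If $\cL w\le0$ in the sense of distributions in $\operatorname{int}Q\setminus F$, then $\max_Qw=\max_Fw$.
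\end{lemma}

\begin{proof}
Otherwise $w(p_0)>\max_Fw$ at some interior point $p_0=(t_0,x_0)$. Replacing $w$ by $w-\delta t$ with small $\delta>0$, we may assume that $\cL w\le-\delta$. Choose $a$ with $\max_Fw<a<w(p_0)$. The set $U=\{(t,x)\in Q:t\le t_0,\ w(t,x)\ge a\}$ is a compact subset of $\operatorname{int}Q\setminus F$. A sufficiently fine mollification $\tilde w$ satisfies $\cL\tilde w\le-\delta$ on $U$, and attains its maximum over $U$ at a point where $w>a$. At that point $\partial_t\tilde w\ge0$ and $\partial_x^2\tilde w\le0$, a contradiction.
\end{proof}

\end{document}
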